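\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assertion}[theorem]{Assertion}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} \emph{#2}\smallskip}

\title[Optimal ellipticity for homogeneous solutions]{The optimal degenerate ellipticity condition for the linearity of homogeneous solutions in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

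\begin{abstract}
Let $\cK$ be the ellipticity ratio of a degenerate elliptic equation $\sum a_{ij}u_{ij}=0$ in $\R^3$. G\'alvez and Mira proved that its degree-one homogeneous $C^2$ solutions are linear if $\cK$ is locally integrable on a connected open set $\cO\subset\Sp$ that meets every configuration of four disjoint geodesic semicircles. We lower the regularity to $W^{2,2}$, go below $L^1$, and prove a converse. For concave $\Phi$, the condition $\Phi(\cK)\in L^1_\loc(\cO)$ forces linearity if and only if $\cO$ meets every such configuration and $\int_1^\infty\Phi(t)t^{-2}dt=\infty$. In all other cases there are $C^\infty$ counterexamples. In particular, every configuration is the exact zero set of the spherical Hessian of a smooth saddle function on $\Sp$. This disproves a conjecture of Nadirashvili, Tkachev and Vl\u{a}du\c{t} in the smooth category.
\end{abstract}

\maketitle

\section{Introduction}

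Consider a function $u$ on $\R^3$ that is positively homogeneous of degree one and solves almost everywhere
\begin{equation}\label{eq}
\sum_{i,j=1}^3a_{ij}u_{ij}=0,\qquad a_{ij}=a_{ji}\in L^\infty(\R^3).
\end{equation}
By freezing the coefficients on a sphere, we regard them as homogeneous of degree zero. We assume that, for a.e. $x\in\Sp$,
\begin{equation}\label{deg}
(a_{ij}(x))\text{ is positive semi-definite, and is not zero on the plane }x^\perp.
\end{equation}
Let $\cK(x)\in[1,\infty]$ be the largest eigenvalue of $(a_{ij}(x))$ divided by the smallest one. \emph{How large can $\cK$ be, and where, if $u$ is to be necessarily linear?}

Alexandrov \cite{A} proved that real analytic solutions are linear. Nonlinear solutions were found by Martinez-Maure \cite{MM} in the class $C^2$, and by Panina \cite{Pa1} in the class $C^\infty$. When $\cK$ is bounded, Han, Nadirashvili and Yuan \cite{HNY} proved that all $W^{2,2}_\loc$ solutions are linear. Guan, Wang and Zhang \cite{GWZ} gave another proof, and asked how much degeneracy this theorem allows.

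The best answer known to us is due to G\'alvez and Mira. By a \emph{semicircle} we mean a closed geodesic arc of length $\pi$ in $\Sp$, and by a \emph{configuration} a union of four pairwise disjoint semicircles.

\begin{theorem}[\cite{GM}]\label{th:gm}
Let $\cO\subset\Sp$ be a connected open set that meets every configuration. If $\cK\in L^1_\loc(\cO)$, every $1$-homogeneous solution $u\in C^2(\R^3\setminus\{0\})$ to \eqref{eq}--\eqref{deg} is linear.
\end{theorem}

Three questions remain. Is $L^1$ the right integrability? Does the result hold for the $W^{2,2}$ solutions of \cite{HNY}? Is the condition on $\cO$ necessary? On the last point, the example in \cite{MM} shows that $\cO$ must meet one particular configuration and its projective images, but it says nothing about the others. Our main result answers all three. We write $\Phi(\infty):=\sup\Phi$.

\begin{theorem}\label{th:main}
Let $\cO\subset\Sp$ be a connected open set, and let $\Phi:[0,\infty)\to[0,\infty)$ be continuous and concave, with $\Phi(0)=0$. The following are equivalent.
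\begin{enumerate}
\item[(a)] Whenever $\Phi(\cK)\in L^1_\loc(\cO)$, every $1$-homogeneous solution $u\in W^{2,2}_\loc(\R^3\setminus\{0\})$ to \eqref{eq}--\eqref{deg} is linear.
\item[(b)] Whenever $\Phi(\cK)\in L^1_\loc(\cO)$ and $(a_{ij})$ is positive definite at every point, every $1$-homogeneous solution $u\in C^\infty(\R^3\setminus\{0\})$ to \eqref{eq} is linear.
\item[(c)] $\cO$ meets every configuration, and $\displaystyle\int_1^\infty\frac{\Phi(t)}{t^2}\,dt=\infty$.
\end{enumerate}
\end{theorem}

Thus, the integrability of $\cK/\log(e+\cK)$ is enough for linearity, while that of $\cK/\log^{1+\ep}(e+\cK)$ is not, even on the whole sphere. The class $W^{2,2}$ cannot be replaced by $W^{2,p}$ for any $p<2$; see Remark \ref{rem:p}.

The implication (c)$\Rightarrow$(a) comes from a more general statement.

\begin{theorem}\label{th:lin}
Let $\cO\subset\Sp$ be a connected open set that meets every configuration. Suppose that each point of $\cO$ has a neighborhood $E$ such that
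\begin{equation}\label{trunc}
\liminf_{T\to\infty}\ \frac1{\log T}\int_E\min\{\cK,T\}=0.
\end{equation}
Then every $1$-homogeneous solution $u\in W^{2,2}_\loc(\R^3\setminus\{0\})$ to \eqref{eq}--\eqref{deg} is linear.
\end{theorem}

For instance, \eqref{trunc} holds if the area of $E\cap\{\cK>t\}$ is $o(1/t)$. The next theorem shows that $O(1/t)$ is not enough.

\begin{theorem}\label{th:ex}
There are nonlinear $1$-homogeneous solutions $u$ to equations \eqref{eq} with everywhere positive definite coefficients, of each of the following kinds.
\begin{enumerate}
\item[(i)] $u\in C^\infty(\R^3\setminus\{0\})$ and $\Phi(\cK)\in L^1(\Sp)$, for any given $\Phi$ as above with $\int_1^\infty\Phi(t)t^{-2}dt<\infty$.
\item[(ii)] $u\in C^k(\R^3\setminus\{0\})$ and $|\{x\in\Sp:\cK(x)>t\}|\le C/t$, for any given finite $k\ge2$.
\end{enumerate}
\end{theorem}

Theorem \ref{th:lin} is proved in Section \ref{sec:lin}. We follow the plan of \cite{GM}, which rests on Alexandrov's use of the support planes of $\nabla u(\Sp)$ and on an idea of Pogorelov \cite{Po}: one shows that $\nabla u$ is constant along four semicircles, and then propagates this through $\cO$. Both parts need new arguments. For the first one, we replace the study of plane sections in \cite{GM} by the convexity of certain partial maxima of $u$. This needs no second derivatives, and it also shows that $u$ is $C^1$. For the second one, the factorization theorem of Iwaniec and \v{S}ver\'ak \cite{IS} used in \cite{GM} requires $\cK\in L^1$. We use instead a logarithmic test function, in the tradition of Moser and of Manfredi and Villamor \cite{MV}, and truncate $\cK$.

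The necessity of the condition on $\cO$ is tied to another problem. We identify $1$-homogeneous functions with their restrictions to $\Sp$, and denote by $\cH v:=\operatorname{Hess}_{\Sp}v+v\,g_{\Sp}$ the spherical Hessian, that is, the restriction of $D^2v$ to $T\Sp$. A $C^2$ function is \emph{saddle} if $\det\cH v\le0$, and \emph{strictly saddle} where $\det\cH v<0$. Panina's smooth examples are linear on open sets. This led to \cite[Conjecture 1.6.1]{NTV}, which we quote in the form given in \cite{GM}.

\smallskip
{\bf The Nadirashvili--Tkachev--Vl\u{a}du\c{t} conjecture:} \emph{A saddle function on $\Sp$ is linear on some open set.}
\smallskip

It is observed in \cite{GM} that Martinez-Maure's example contradicts this in the class $C^2$, and the conjecture is recorded there as open from $C^3$ on. It is also proved there that $\cH v$ always vanishes on some configuration. We show that no more is true, even for smooth functions, and that the configuration is arbitrary.

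\begin{theorem}\label{th:ntv}
For every configuration $\Gamma$ there exists $v\in C^\infty(\Sp)$ such that $\cH v=0$ on $\Gamma$ and $\det\cH v<0$ on $\Sp\setminus\Gamma$.
\end{theorem}

The examples are built in Section \ref{sec:con}. We remove from $\Sp$ four digons with concave sides, solve a linear Dirichlet problem on the rest, and glue explicit models into the digons. The number four enters through a dimension count. This count is a PDE counterpart of the one behind Panina's piecewise linear saddle functions on spherical tilings with four pseudo-digons \cite{Pa2}. Section \ref{sec:end} completes the proofs.

\section{Proof of Theorem \ref{th:lin}}\label{sec:lin}

Let $u\in W^{2,2}_\loc(\R^3\setminus\{0\})$ be a $1$-homogeneous solution to \eqref{eq}--\eqref{deg}. We suppose that $u$ is not linear, and argue in six steps. Condition \eqref{trunc} is not used until Step 5.

\step{1}{Partial maxima of saddle functions.}

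Let $\mu_1\le\mu_2$ be the eigenvalues of $\cH u$, with orthonormal eigenvectors $e_1,e_2$. Equation \eqref{eq} reads $\alpha_1\mu_1+\alpha_2\mu_2=0$, where $\alpha_l=\langle(a_{ij})e_l,e_l\rangle\ge0$ and $\alpha_1+\alpha_2>0$. Hence $\mu_1\mu_2\le0$, and $\mu_1^2+\mu_2^2\le2\cK|\mu_1\mu_2|$ where $\cK<\infty$.

Let $h$ be the restriction of $u$ to an affine plane that misses the origin. Then $h\in W^{2,2}_\loc\subset C^0$, and $D^2h$ is congruent to $\cH u$ through a smooth invertible matrix. So, a.e. on any bounded set,
\begin{equation}\label{dist}
\det D^2h\le0,\qquad |D^2h|^2\le C\,\cK\,|\det D^2h|\quad\text{where }\cK<\infty.
\end{equation}

We call a continuous function $h$ of two variables \emph{saddle} if, for every affine $\ell$ and every compact convex set $Q$ in its domain, $h-\ell$ attains its maximum and its minimum over $Q$ on $\partial Q$. Our $h$ is saddle. Indeed, Alexandrov's estimate \cite[Lemma 9.2]{GT} gives, for smooth $\phi$,
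\[
\max_Q\phi\le\max_{\partial Q}\phi+C_Q\Big(\int_Q(\det D^2\phi)^+\Big)^{1/2}.
\]
Apply this to the mollifications of $\pm(h-\ell)$, and pass to the limit using \eqref{dist}.

We will use that a continuous function on an interval is convex if, near each point, it lies above a convex function that agrees with it at that point.

\begin{assertion}\label{as:marg}
Let $h(t,y)$ be saddle on $[a,b]\times I$, where $I$ is an open interval.
\begin{enumerate}
\item If $A(y):=\max_{a\le t\le b}h(t,y)>\max\{h(a,y),h(b,y)\}$ for all $y\in I$, then $A$ is convex. Likewise, minima that are not attained at $a$ or $b$ are concave in $y$.
\item If $h_t(a,y)$ and $h_t(b,y)$ exist and are negative for all $y\in I$, then
\[
D(y):=\max_{a\le s\le t\le b}\{h(t,y)-h(s,y)\}\quad\text{is convex.}
\]
\end{enumerate}
\end{assertion}

\begin{proof}
If $A$ is not convex, there are $[y_1,y_2]\subset I$ and an affine $\ell(y)$ such that the maximum of $A-\ell$ on $[y_1,y_2]$ exceeds its values at the endpoints. Then $h-\ell$ does not attain its maximum over $[a,b]\times[y_1,y_2]$ on the boundary. This proves (1).

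In (2), $D$ is continuous and non-negative. So it suffices to find a convex function touching $D$ from below at a point $y_0$ with $D(y_0)>0$. Let $s_0<t_0$ realize $D(y_0)$, and take $r\in(s_0,t_0)$ with $h(s_0,y_0)<h(r,y_0)<h(t_0,y_0)$. Put
\[
A(y):=\max_{r\le t\le b}h(t,y),\qquad B(y):=\min_{a\le s\le r}h(s,y).
\]
Then $A-B\le D$, with equality at $y_0$. By the choice of $r$ and the sign of $h_t$ at $a$ and $b$, neither extremum is attained at an endpoint when $y=y_0$. The same holds for $y$ near $y_0$. By (1), $A-B$ is convex near $y_0$.
\end{proof}

\step{2}{The solution is of class $C^1$.}

Let $h(x,y)$ be as in Step 1, and let $Q_\rho$ be the square of side $\rho$ centered at a given point. For a.e. $\rho$, the classical derivative $h_x$ exists at every point of $\partial Q_\rho$ and is absolutely continuous along each closed side, with
\[
\operatorname{osc}_{\partial Q_\rho}h_x\le\int_{\partial Q_\rho}|D^2h|.
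\]
On the horizontal sides this is standard. For the vertical ones, note that $x\mapsto h_x(x,\cdot)$ is locally an $L^2$ map with values in $W^{1,2}(dy)\subset C^0$. At its Lebesgue points, the difference quotients of $h$ in $x$ converge uniformly in $y$.

Take $m>\max_{\partial Q_\rho}h_x$, and apply Assertion \ref{as:marg}(2) to $h-mx$ on $Q_\rho$. The function $D$ vanishes at the two horizontal sides, so it vanishes identically. Thus $h_x\le m$ a.e. in $Q_\rho$. Doing the same with $-h$, and averaging over the size of the square, we get
\[
\operatorname{ess\,osc}_{Q_{\rho/2}}h_x\le C\|D^2h\|_{L^2(Q_\rho)}.
\]
Hence $h_x$ is continuous, and so is $h_y$. Therefore $u\in C^1(\R^3\setminus\{0\})$, and $u$ is Lipschitz on $\R^3$.

\step{3}{The convex hull of $\nabla u(\Sp)$.}

Given $\xi\in\Sp$, write $f(t,\eta):=u(t\xi+\eta)$ for $t\in\R$ and $\eta\in\xi^\perp$. Then $f$ is saddle on $\R\times\cL$ for every line $\cL\subset\xi^\perp$ that misses the origin. Note that a continuous function on $\xi^\perp$ is convex if it is convex on all these lines.

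\begin{assertion}\label{as:pole}
The maximum of $\partial_\xi u$ on $\Sp$ is attained neither at $\xi$ nor at $-\xi$.
\end{assertion}

\begin{proof}
Replacing $u(x)$ by $-u(-x)$ exchanges the two cases. So assume that the maximum is attained at $\xi$, and subtract a linear function to get $\nabla u(\xi)=0$. Then $f_t\le0$, and $f(t,\eta)=t\,u(\xi+\eta/t)\to0$ as $t\to+\infty$. Hence $u\ge0$. If $u(-\xi)=0$, then $\nabla u(-\xi)=0$ and $f\to0$ also as $t\to-\infty$. This gives $u\equiv0$, a contradiction.

We can thus fix $\ep_0\in(0,u(-\xi))$, and define for $0<\ep\le\ep_0$
\[
m_\ep(\eta):=\min_{t\in\R}\{\ep^{-1}f(t,\eta)+t\}.
\]
The expression in braces tends to $+\infty$ as $|t|\to\infty$, locally uniformly in $\eta$. So $m_\ep$ is continuous, $1$-homogeneous and, by Assertion \ref{as:marg}(1), concave. Take linear functions $\ell_\ep\ge m_\ep$. Since $m_\ep\ge m_{\ep_0}$, they are bounded, and $\ell_\ep\to\ell$ along a sequence $\ep\to0$.

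For fixed $\eta$, a minimizer $t_\ep$ satisfies $\ep^{-1}f(t_\ep,\eta)+t_\ep\le\ell_\ep(\eta)$. As $f\ge0$, the same holds with $\ep_0^{-1}$ in place of $\ep^{-1}$, so $t_\ep$ is bounded. Any limit point $t^*$ satisfies $t^*\le\ell(\eta)$ and $f(t^*,\eta)=0$. By monotonicity, $u=0$ on the half-space $\{t\ge\ell(\eta)\}$.

In particular, $u$ and $\nabla u$ vanish on the boundary of this half-space, off the origin. Since $\nabla u$ is continuous and $0$-homogeneous, $u$ tends to zero at infinity on each parallel plane. Being saddle there, it vanishes on that plane. Again $u\equiv0$, a contradiction.
\end{proof}

Let $\cC$ be the convex hull of $\nabla u(\Sp)$. By Assertion \ref{as:pole}, no $\partial_\xi u$ is constant, so $\cC$ has interior points. Recall that $p\in\cC$ is \emph{exposed} if it is the only maximum point on $\cC$ of some $\langle\cdot,\xi\rangle$. By Straszewicz's theorem \cite[\S1.4]{S}, a compact convex set is the closed convex hull of its exposed points. Thus $\cC$ has at least four of them.

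\step{4}{A semicircle over each exposed point.}

\begin{assertion}\label{as:semi}
If $p$ is an exposed point of $\cC$, then $F_p:=\{x\in\Sp:\nabla u(x)=p\}$ contains a semicircle.
\end{assertion}

\begin{proof}
Subtract a linear function so that $p=0$, and let $\xi$ expose $p$. Then $f_t\le0$. Where $f_t=0$ we have $\nabla u=0$, and so $u=0$ by Euler's identity. By Assertion \ref{as:pole}, there are $\ep_0,R>0$ such that $f_t\le-2\ep_0$ for $|t|>R|\eta|$.

For $0<\ep\le\ep_0$, Assertion \ref{as:marg}(2) shows that the $1$-homogeneous function
\[
D_\ep(\eta):=\max_{s\le t}\{f(t,\eta)-f(s,\eta)+\ep(t-s)\}\ge0
\]
is convex on $\xi^\perp$. Its zero set is a convex cone, which grows as $\ep$ decreases. The union of these cones consists of the origin and of those $\eta\ne0$ for which $f_t(\cdot,\eta)<0$ everywhere. Since $F_p$ is non-empty and avoids $\pm\xi$, this union is not the whole plane, so it lies in a closed half-plane. Hence there is a line $\cL\subset\xi^\perp\setminus\{0\}$ such that $f_t(\cdot,\eta)$ has a zero for every $\eta\in\cL$.

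For $\eta\in\cL$, the zero set of $f(\cdot,\eta)$ is a compact interval $[a(\eta),b(\eta)]$. On it $f_t=0$, even when it is a single point, and so $\nabla u=0$. We claim that $b$ is convex. Let
\[
B_\ep(\eta):=\max_{t\in\R}\{\ep^{-1}\min(f(t,\eta),0)+t\}.
\]
Fix $\eta_0\in\cL$. The expression in braces has $t$-derivative $1$ for $t\le b(\eta_0)$. So there is an interval $[r,r']$, with $r>b(\eta_0)$, on which the maximum is attained at an interior point and not at the endpoints. We have $f<0$ on $[r,r']$ for $\eta$ near $\eta_0$. By Assertion \ref{as:marg}(1), $\max_{[r,r']}\{\ep^{-1}f+t\}$ is convex near $\eta_0$, and it touches $B_\ep$ from below there. Thus $B_\ep$ is convex on $\cL$. Since $B_\ep\to b$ pointwise as $\ep\to0$, the claim follows. Symmetrically, $a$ is concave.

Separating the two graphs, we find an affine function $\ell$ on $\cL$ with $a\le\ell\le b$. Then $\nabla u=0$ on the full line $\{\ell(\eta)\xi+\eta:\eta\in\cL\}$. The closure of its radial projection is a semicircle in $F_p$.
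\end{proof}

\step{5}{A strong maximum principle.}

\begin{assertion}\label{as:smp}
Let $p$ be an exposed point of $\cC$. Each $x_0\in F_p\cap\cO$ has a neighborhood $B$ such that, if $B\cap F_p$ contains a non-trivial geodesic arc, then $B\subset F_p$.
\end{assertion}

\begin{proof}
Again let $p=0$ be exposed by $\xi$. Since $x_0\neq\pm\xi$, we can choose coordinates with $\xi=(1,0,0)$ and $x_0\in\{z>0\}$. Work in the plane $z=1$, with $h(x,y):=u(x,y,1)$. There $g:=-h_x\ge0$, and $F_p$ corresponds to $\{g=0\}$. Let $B$ be a disk around the image of $x_0$ so small that $M(T):=\int_B\min\{\cK,T\}$ satisfies $\liminf M(T)/\log T=0$.

Suppose that $g$ vanishes on a segment of $B$, but not on all of $B$. Then there is a parallelogram $\Pi\Subset B$ with $g=0$ on one side and $g\ge g_0>0$ on the opposite one. Take $\varphi\in C_c^\infty(B)$ with $0\le\varphi\le1$ and $\varphi=1$ on $\Pi$. For $0<r<1$ define
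\[
X:=\int\frac{\varphi^2|\det D^2h|}{(g+r)^2},\qquad Y:=\int\frac{\varphi\,|D^2h|}{g+r}.
\]
The constants below do not depend on $r$. Integrating $|\nabla\log(g+r)|$ across $\Pi$, we get
\begin{equation}\label{low}
Y\ge c\log(g_0/r).
\end{equation}
Since $\det D^2h\le0$, and both $(g+r)^{-1}$ and $h_y$ lie in $W^{1,2}(B)$, an integration by parts gives
\[
X=-\int\varphi^2\,d\Big(\frac1{g+r}\Big)\wedge dh_y=\int\frac{2\varphi}{g+r}\,d\varphi\wedge dh_y\le CY.
\]
Now set $T:=r^{-2}$, and split $Y$ according to whether $\cK\le T$ or not. By \eqref{dist}, the Cauchy--Schwarz inequality, and $|B\cap\{\cK>T\}|\le r^2M(T)$,
\[
Y\le CX^{1/2}M(T)^{1/2}+r^{-1}\|D^2h\|_{L^2(B)}\,|B\cap\{\cK>T\}|^{1/2}\le C(Y^{1/2}+1)M(T)^{1/2}.
\]
Hence $Y\le C(M(T)+1)$. Together with \eqref{low}, this yields $M(T)\ge c\log T-C$ for all $T>1$, a contradiction.
\end{proof}

\step{6}{Conclusion.}

We finish as in \cite{GM}. Steps 3 and 4 give distinct exposed points $p_1,\dots,p_4$ and semicircles $\Gamma_j\subset F_{p_j}$, which form a configuration. One of them, say $\Gamma_1$, meets $\cO$. By Assertion \ref{as:smp}, the interior of $F_{p_1}\cap\cO$ is non-empty and relatively closed in $\cO$. So $\cO\subset F_{p_1}$, and $\cO$ misses a neighborhood of $\Gamma_2$.

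Take coordinates in which $\Gamma_2=\Sp\cap\{y=0,\ z\le0\}$. The semicircles
\[
\Sp\cap\{y=tz-t^2x/2,\ z\le tx\},\qquad t\in\R,
\]
are pairwise disjoint, and they converge to $\Gamma_2$ as $t\to0$. Four of them form a configuration that misses $\cO$. This contradiction proves Theorem \ref{th:lin}.

\section{Construction of saddle functions}\label{sec:con}

In this section, $(x,y,z)$ are the coordinates of a point $P\in\Sp$. Linear isomorphisms of $\R^3$ act on $1$-homogeneous functions by composition, and on subsets of $\Sp$ through radial projection. They preserve strict saddleness, and change the ratio of the eigenvalues of $\cH$ by a bounded factor.

\step{1}{A family of digons.}

Let $\Gamma_0:=\Sp\cap\{y=0,\ z\le0\}$. For $s>0$ consider the open caps $D_s^\pm:=\Sp\cap\{\pm y+sz>s^2/8\}$, and for $0<s\le2$ let
\[
\Omega_s:=\Sp\setminus(D_s^+\cup D_s^-)=\Sp\cap\{|y|+sz\le s^2/8\}.
\]
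This is a closed disk with two corners, at $y=0$, $z=s/8$. They are joined by an \emph{upper side} in $\partial D_s^+$ and a \emph{lower side} in $\partial D_s^-$. On each side, $\tau$ denotes a unit tangent and $n$ the unit conormal pointing out of $\Omega_s$. The caps are smaller than hemispheres, so differentiation along $\tau$ gives $n'=-\kappa\tau$ with $\kappa>0$.

We have $z\le s/8$ on $\Omega_s$. It follows that $\Omega_{s'}\subset\operatorname{int}\Omega_s$ for $s'<s$, and $\bigcap_s\Omega_s=\Gamma_0$. Also,
\begin{equation}\label{miss}
\Omega_s\cap\{x=0,\ z\ge0\}=\emptyset.
\end{equation}
We write $\Omega:=\Omega_2$. At its corners the two conormals have inner product $11/19>0$. So the angle $\beta_0$ of $\Sp\setminus\Omega$ at these points satisfies
\begin{equation}\label{angle}
\pi<\beta_0<3\pi/2.
\end{equation}

\begin{definition}
A function $w\in C^2(\Sp)$ is \emph{adapted} to $\Omega_s$ if $\cH w(\tau,\tau)<0<\cH w(n,n)$ on the closed upper side, and the reverse inequalities hold on the closed lower side.
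\end{definition}

\step{2}{Models inside a digon.}

Fix $s\in(0,2]$ and put $s':=3s/4$. On the neighborhood $\{z<s'/4\}$ of $\Omega_s$, the function $\sigma\mapsto\sigma^2/8-\sigma z$ has positive derivative for $\sigma\ge s'$. So each point of $\overline{D^\pm_{s'}}$ in this neighborhood lies on exactly one circle $\partial D^\pm_\sigma$ with $\sigma\ge s'$, given by
\[
\sigma=\sigma_\pm:=4z+\sqrt{16z^2\pm8y}.
\]
The function $\sigma_\pm$ is smooth and has no critical points near the compact set $E_\pm:=\Omega_s\cap\overline{D_{s'}^\pm}$. Let $\tau_\pm$ and $n_\pm$ be the unit tangent and normal to its level circles. Since the caps are strictly convex, $\operatorname{Hess}\sigma_\pm(\tau_\pm,\tau_\pm)<0$.

Moreover, $\tau_+$ and $\tau_-$ are transverse on $E_+\cap E_-$. Indeed, the vectors $P$, $(0,1,\sigma_+)$, $(0,-1,\sigma_-)$ have determinant $x(\sigma_++\sigma_-)$. On $E_+\cap E_-$ we have $z>0$, and so $x\ne0$ by \eqref{miss}.

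Put $b_\pm:=\sigma_\pm-s'$ in $D_{s'}^\pm$, and $b_\pm:=0$ elsewhere; note that $b_\pm\le1/2$ on $\Omega_s$. Let $G\in C^2(\R)$ vanish on $(-\infty,0]$, be smooth on $(0,\infty)$, and satisfy
\begin{equation}\label{prof}
G'''\ge\Lambda G''>0\quad\text{on }(0,1].
\end{equation}
By integration, $G''\ge\Lambda G'\ge\Lambda^2G$ there. Define, near $\Omega_s$,
\begin{equation}\label{model}
w:=G(b_+)-G(b_-),
\end{equation}
and extend $w$ to $\Sp$ with a cutoff. It is as regular as $G$, it is smooth outside $\Omega_{s'}$ if $G\in C^\infty(\R)$, and it vanishes on $\Omega_{s'}$. In general, $w$ is smooth off the circles $\partial D_{s'}^\pm$.

\begin{assertion}\label{as:model}
If $\Lambda$ is large enough, depending only on $s$, the following hold.
\begin{enumerate}
\item $w$ is strictly saddle on $\Omega_s\setminus\Omega_{s'}$. There, the ratio between the larger and the smaller of $|\mu_1|,|\mu_2|$ is at most
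\[
C\Big(1+\sum_{b_\pm>0}\frac{G''(b_\pm)}{G'(b_\pm)}\Big),
\]
where $\mu_1<\mu_2$ are the eigenvalues of $\cH w$.
\item $w$ is adapted to $\Omega_s$.
\item If $\tilde w$ is adapted to $\Omega_{s'}$, there is a neighborhood of $\partial\Omega_{s'}$ on which $w+\ep\tilde w$ is strictly saddle for all $\ep>0$.
\end{enumerate}
\end{assertion}

\begin{proof}
Let $w_\pm:=G(b_\pm)$. Then
\[
\cH w_\pm=G''(b_\pm)\,d\sigma_\pm\otimes d\sigma_\pm+G'(b_\pm)\operatorname{Hess}\sigma_\pm+G(b_\pm)\,g_{\Sp}.
\]
So, for large $\Lambda$ and some $c>0$,
\begin{equation}\label{cones}
\begin{gathered}
\cH w_\pm(\tau_\pm,\tau_\pm)\le-cG'(b_\pm),\qquad \cH w_\pm(n_\pm,n_\pm)\ge cG''(b_\pm)\qquad\text{near }E_\pm,\\
\cH w_\pm(\tau_\mp,\tau_\mp)\ge cG''(b_\pm)\qquad\text{near }E_+\cap E_-.
\end{gathered}
\end{equation}
Test $\cH w$ with $\tau_+$ on $E_+$, and with $n_-$ on $E_-\setminus E_+$. This gives the first of the inequalities
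\[
\mu_1\le-c\big(G'(b_+)+G''(b_-)\big),\qquad \mu_2\ge c\big(G'(b_-)+G''(b_+)\big),
\]
and the second one is symmetric. Since $|\mu_i|\le C(G''(b_+)+G''(b_-))$, we obtain (1).

On the upper side of $\Omega_s$ we have $\tau=\tau_+$, so $\cH w(\tau,\tau)<0$. Also $b_-\le b_+$ there, and
\[
\cH w(n,n)\ge G''(b_+)\big(|d\sigma_+|^2-C/\Lambda\big)-G''(b_-)\,d\sigma_-(n)^2.
\]
At the corners, $d\sigma_+$ and $d\sigma_-$ are independent and have equal length. Hence $d\sigma_-(n)^2\le|d\sigma_+|^2-c$ near the corners. On the rest of the side $b_-\le b_+-c$, and so $G''(b_-)\le e^{-c\Lambda}G''(b_+)$. In both cases $\cH w(n,n)>0$ for large $\Lambda$. The lower side is symmetric, which proves (2).

For (3), it suffices to find, near each point of $\partial\Omega_{s'}$, vector fields $e,e'$ with
\[
\cH w(e,e)\le0\le\cH w(e',e'),\qquad \cH\tilde w(e,e)<0<\cH\tilde w(e',e').
\]
By \eqref{cones}, we can take $(e,e')=(\tau_+,n_+)$ on the open upper side, $(n_-,\tau_-)$ on the open lower side, and $(\tau_+,\tau_-)$ at the corners.
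\end{proof}

\begin{assertion}\label{as:thin}
There is $w\in C^\infty(\Sp)$ that is adapted to $\Omega$, strictly saddle on $\Omega\setminus\Gamma_0$, and zero to infinite order on $\Gamma_0$.
\end{assertion}

\begin{proof}
Let $s_i:=2(3/4)^i$. For $i\ge1$, let $w_i\in C^\infty(\Sp)$ be the function \eqref{model} for $s=s_{i-1}$ and $G''(b)=e^{-\Lambda_i/b}$, with $\Lambda_i$ large. We choose $\ep_i>0$ inductively so that $S_i:=\ep_1w_1+\dots+\ep_iw_i$ is adapted to $\Omega$ and strictly saddle on $\Omega\setminus\Omega_{s_i}$.

Suppose that this holds for $i$. Note that $S_i=\ep_iw_i$ on $\Omega_{s_{i-1}}$. So, for every $\ep>0$, the function $S_i+\ep w_{i+1}$ is strictly saddle on $\Omega_{s_i}\setminus\Omega_{s_{i+1}}$ and, by Assertion \ref{as:model}(3), on a fixed neighborhood of $\partial\Omega_{s_i}$. The rest of $\Omega\setminus\Omega_{s_{i+1}}$ lies in a compact set on which $S_i$ is strictly saddle. Hence every small $\ep_{i+1}$ works.

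We can take the $\ep_i$ to decrease so fast that $S_i$ converges in $C^\infty$, that the limit is adapted to $\Omega$, and that the tail after $S_i$ preserves strict saddleness on the compact set $\Omega\setminus\operatorname{int}\Omega_{s_{i-1}}$, for each $i$. The limit has the required properties.
\end{proof}

The remaining steps prove that any such model can be inserted into a global saddle function.

\begin{assertion}\label{as:glue}
Let $Z\subset\operatorname{int}\Omega$ be compact. Let $w\in C^k(\Sp)$, $2\le k\le\infty$, be adapted to $\Omega$ and strictly saddle on $\Omega\setminus Z$. Given a configuration $\Gamma_1\cup\dots\cup\Gamma_4$, there are linear isomorphisms $T_j$ with $T_j\Gamma_0=\Gamma_j$, a number $\ep>0$ and a function $u\in C^k(\Sp)$ such that:
\begin{enumerate}
\item the sets $T_j\Omega$ are disjoint, and $u\circ T_j-\ep w$ is linear near $Z$;
\item $u$ is strictly saddle outside $\bigcup_jT_jZ$.
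\end{enumerate}
\end{assertion}

\step{3}{A Dirichlet problem outside four digons.}

By \eqref{miss} and compactness, there is $c>0$ such that each point of $\Omega$ has $|x|\ge c$ or $z\le-c$. So $\operatorname{diag}(1,\delta^2,\delta)$, which preserves $\Gamma_0$, sends $\Omega$ into an $O(\delta)$-neighborhood of $\Gamma_0$. Composing with rotations, we obtain maps $T_j$ such that $T_j\Gamma_0=\Gamma_j$ and the $T_j\Omega$ are disjoint. The set $W:=\Sp\setminus\bigcup_jT_j\Omega$ is a connected Lipschitz domain with eight corners.

Choose a smooth field $A$ of positive definite matrices on $\Sp$ with $A=T_jT_j^{t}$ near $T_j\Omega$, and let $Lu:=\operatorname{tr}(A\,D^2u)$. This is a uniformly elliptic operator on $\Sp$ that annihilates linear functions. Consider the problem
\begin{equation}\label{dir}
Lu=0\ \text{ in }W,\qquad u=\langle p_j,\cdot\rangle\ \text{ on }\partial(T_j\Omega),
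\end{equation}
where $u\in H^1(W)$ and $p_1,\dots,p_4\in\R^3$ are all unknown. The operator $L:H^1_0(W)\to H^{-1}(W)$ is Fredholm of index zero. The boundary values range over a space of dimension $12$, since $\partial\Omega$ spans $\R^3$. Hence the solutions $u$ form a space of dimension at least $12$. They are smooth on $\overline W$, except at the corners.

Near the $j$-th digon we work with $v:=(u-\langle p_j,\cdot\rangle)\circ T_j$. Outside $\Omega$ and close to it, $\operatorname{tr}\cH v=\Delta_{\Sp}v+2v=0$. Also $v=0$ on $\partial\Omega$. Thus, on the open sides, $\nabla v=\lambda n$ for a smooth function $\lambda$. Differentiating, and using that the trace is zero,
\begin{equation}\label{bdry}
D^2v\,\tau=-\kappa\lambda\tau+\lambda'n,\qquad D^2v\,n=\lambda'\tau+\kappa\lambda n.
\end{equation}

We will use the following results of Hartman and Wintner \cite{HW}; see also \cite{B}. First, a solution to a planar elliptic equation with smooth coefficients that vanishes to infinite order at a point is identically zero. Second, if $v\in C^1$ is a non-zero weak solution to $\Delta v+Vv=0$ in a disk, with $V$ bounded and $v(0)=0$, then $v_\zeta=c\,\zeta^{m-1}+o(|\zeta|^{m-1})$ for some $c\neq0$ and some integer $m\ge1$.

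Let $P\in\partial\Omega$. The sides are circular arcs. So a stereographic projection gives a conformal coordinate $\omega=re^{i\theta}$ centered at $P$ in which the exterior of $\Omega$ is locally the sector $0<\theta<\beta$. Here $\beta=\beta_0$ at a corner, and $\beta=\pi$ otherwise. Put $\zeta:=\omega^{\pi/\beta}$, and reflect $v$ oddly across the real $\zeta$-axis. As $\beta\ge\pi$, we get a weak solution to $\Delta v+Vv=0$ in a disk, with $V$ bounded. In particular, $v$ is $C^1$ in the variable $\zeta$.

At each of the eight corners we impose the linear condition $\partial v/\partial(\im\zeta)=0$ at $\zeta=0$. The remaining space has dimension at least $4$, so it contains a function that is not linear on $W$. \emph{We fix such a function $u$.} By unique continuation, it is not linear on any open subset of $W$.

At any $P\in\partial\Omega$, the quotient $v_\zeta/\zeta^{m-1}$ is bounded and has bounded $\bar\zeta$-derivative. So it is H\"older continuous with every exponent $\gamma<1$. Since $v$ is odd, we deduce that
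\begin{equation}\label{exp}
v=a\,\im\omega^{m\pi/\beta}+O\big(r^{(m+\gamma)\pi/\beta}\big),\qquad a\in\R\setminus\{0\}.
\end{equation}
The remainder vanishes on both rays of the sector. By Schauder estimates on rescaled annular sectors, \eqref{exp} can be differentiated twice, up to these rays. At the corners $m\ge2$, so $m\pi/\beta>1$. Therefore $\nabla u$ is continuous on $\overline W$, and equals $p_j$ at the corners of $T_j\Omega$.

\step{4}{The convex hull of $\nabla u(\overline W)$ is a tetrahedron.}

Call this convex hull $\cC$. Let $P\in W$, and let $h$ be the restriction of $u$ to the tangent plane of $\Sp$ at $P$, with origin at $P$. After subtracting a linear function from $u$, the Taylor expansion of $h$ starts with a homogeneous polynomial $Q\neq0$ of degree $d\ge2$. It solves the elliptic equation obtained by freezing the coefficients at $P$. For $\xi\ne0$, in coordinates with $P=(0,0,1)$,
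\[
\partial_\xi u=\xi_1h_x+\xi_2h_y+\xi_3(h-xh_x-yh_y).
\]
The leading term is $\xi_1Q_x+\xi_2Q_y$, or $\xi_3(1-d)Q$ if $\xi_1=\xi_2=0$. In both cases it changes sign. So $\partial_\xi u$ has no local maximum in $W$. In particular, $\cC$ has interior points.

Suppose that $\cC$ has an exposed point different from all the $p_j$. It is then the value of $\nabla u$ at a point of an open side. Passing to $v$, we find $\xi$ such that $\langle\nabla v,\xi\rangle$ attains its maximum at that point, with value $\lambda\xi_n>0$. Here $\xi_n:=\langle\xi,n\rangle$ and $\xi_\tau:=\langle\xi,\tau\rangle$. By \eqref{bdry}, the vanishing of the tangential derivative means that $\lambda'\xi_n=\kappa\lambda\xi_\tau$. The derivative in the direction $n$ is then
\[
\lambda'\xi_\tau+\kappa\lambda\xi_n=\frac{\kappa\lambda}{\xi_n}(\xi_\tau^2+\xi_n^2)>0,
\]
which is impossible at a maximum. So $\cC$ is a tetrahedron with vertices $p_1,\dots,p_4$.

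It follows that $\nabla v$ takes values in a closed convex cone that contains no line. On the other hand, by \eqref{exp}, the limits of $\nabla v/|\nabla v|$ at $P\in\partial\Omega$ sweep out an arc of length $m\pi-\beta$ of the unit circle of $P^\perp$. Hence $m\pi-\beta<\pi$.

On the open sides this gives $m=1$, that is, $\lambda\ne0$. At the corners it gives $m=2$, and then \eqref{exp} shows that $\lambda$ has opposite signs on the two sides. Composing $T_j$ with the reflection $y\mapsto-y$ if necessary, we may assume that
\begin{equation}\label{sign}
\lambda>0\text{ on the open upper side},\qquad\lambda<0\text{ on the open lower side}.
\end{equation}
Put $q:=2\pi/\beta_0\in(4/3,2)$. By \eqref{angle}, we can take $\gamma<1$ with $(2+\gamma)\pi/\beta_0>2$. So, at a corner,
\begin{equation}\label{corner}
D^2_\omega\big(v-a\,\im\omega^q\big)\to0\quad\text{as }r\to0.
\end{equation}
By \eqref{bdry}, \eqref{sign} and \eqref{corner}, the trace-free tensor $\cH v$ is bounded away from zero on $N\setminus\Omega$, for some neighborhood $N$ of $\Omega$. We take $N$ so small that the sets $T_jN$ are disjoint.

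\step{5}{Gluing.}

Extend $v$ by zero to $\Omega$. The result is Lipschitz, and its spherical Hessian is the measure
\[
\cH v=H\,dA+\lambda\,n\otimes n\,ds|_{\partial\Omega}.
\]
Here $H$ is the pointwise Hessian, which is zero in $\Omega$ and $O(r^{q-2})$ at the corners. Let $\rho_\delta(R)\,dR$ be a smooth probability measure on $SO(3)$, supported on the rotations of angle at most $\delta$, with $\rho_\delta\le C\delta^{-3}$. Take $\chi\in C_c^\infty(N)$ equal to $1$ near $\Omega$, and define
\[
v_\delta(P):=\int v(RP)\rho_\delta(R)\,dR,\qquad \tilde v:=(1-\chi)v+\chi(v_\delta+\ep w).
\]
Then $\tilde v$ is of class $C^k$. Fix $\ep>0$ so small that $v+\ep\chi w$ is strictly saddle on $N\setminus\Omega$, for all four digons. We show that $\tilde v$ is strictly saddle on $N\setminus Z$ when $\delta$ is small.

Consider first the complement of any fixed neighborhood of $\partial\Omega$. Inside $\Omega$ we have $\tilde v=\ep w$ there for small $\delta$. Outside $\Omega$, we have $\tilde v\to v+\ep\chi w$ in $C^2$. So it suffices to treat a neighborhood, independent of $\delta$, of each $P_0\in\partial\Omega$.

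Let $e$ be a smooth vector field near $P_0$. Rotations commute with $\cH$, and the image of $\rho_\delta\,dR$ under $R\mapsto RP$ has density $O(\delta^{-2})$ and is supported in the ball $B(P,\delta)$. Hence $\cH v_\delta(e,e)$ at $P$ is a sum $I_1+I_2$, where:
\begin{itemize}
\item $I_1$ is an average over $B(P,\delta)$ of $H(Re,Re)$. We have $Re(P)=e(RP)+O(\delta)$, and the average of $|H|$ is $O(\delta^{q-2})$. So $I_1$ is an average of $H(e,e)$, up to an error $O(\delta^{q-1})$.
\item $I_2$ is the integral of $\lambda\langle n,Re\rangle^2$, with $\lambda$ and $n$ evaluated on $\partial\Omega\cap B(P,\delta)$, against a positive measure of mass $O(1/\delta)$.
\end{itemize}

Suppose that $P_0$ lies on the closed upper side, and let $e$ be tangent to this side along it. The upper side contributes $O(\delta)$ to $I_2$, since $\langle n,Re\rangle=O(\delta)$ on it. The lower side contributes a non-positive amount, by \eqref{sign}. Moreover, $\limsup_{P\to P_0}H(e,e)\le0$ for a suitable choice of $e$. If $P_0$ is not a corner, this follows from \eqref{bdry} and \eqref{sign}. At a corner, place the upper side on the ray $\theta=0$, so that $a>0$, and take $e=\partial/\partial(\operatorname{Re}\omega)$. By \eqref{corner}, outside $\Omega$,
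\[
H(e,e)=-a\,q(q-1)\,r^{q-2}\sin\big((2-q)\theta\big)+o(1).
\]
The sine is non-negative, because $(2-q)\beta_0=2\beta_0-2\pi<\pi$ by \eqref{angle}. We conclude that
\[
\limsup_{P\to P_0,\ \delta\to0}\cH v_\delta(e,e)\le0.
\]
As $w$ is adapted, $\cH\tilde v(e,e)<0$ on a fixed neighborhood of $P_0$, for all small $\delta$. Symmetrically, near each point of the closed lower side, $\cH\tilde v$ is positive on a field tangent to that side. In particular, $\tilde v$ is strictly saddle near the corners.

If $P_0$ lies on the open upper side, we also take for $e$ an extension of $n$. Then $I_2\ge0$, and $H(e,e)\ge0$ near $P_0$ by \eqref{bdry}. Since $\cH w(n,n)>0$ at $P_0$, we get $\cH\tilde v(e,e)>0$ near $P_0$ for small $\delta$. So $\tilde v$ is strictly saddle there too. The open lower side is symmetric.

We now redefine $u$ on each $T_jN$ by replacing $v$ with $\tilde v$. The new function $u\in C^k(\Sp)$ satisfies (1) of Assertion \ref{as:glue}. It is strictly saddle on each $T_j(N\setminus Z)$, and it solves $Lu=0$ outside the sets $T_jN$.

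\step{6}{The Hessian has no further zeros.}

Outside the sets $T_jN$, the Hessian is indefinite or zero. At a zero, the polynomial $Q$ of Step 4 has degree $d\ge3$, and it is harmonic after a linear change of variables. So the zero is isolated, and the line field of negative eigendirections has index $1-d/2<0$ at it.

We compute the index of this line field around a digon. The cone of negative directions of $\cH\tilde v$ contains the tangent line along the closed upper side, and never contains it along the closed lower side. Choose a continuous line field in this cone along $\partial\Omega$, equal to the tangent on the upper side. It is homotopic to the field of negative eigendirections.

Follow its angle with the tangent as we go once around $\partial\Omega$ in the positive sense. The angle is $0$ on the upper side. At each corner the tangent turns by $\beta_0-\pi\in(0,\pi)$. So the angle enters $(-\pi,0)$ at the first corner, stays there along the lower side, and equals $-\pi$ after the second corner. The tangent makes one full turn in total, and hence the index is $1-\frac12=\frac12$.

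The four digons thus contribute $2$, the Euler characteristic of $\Sp$. By the Poincar\'e--Hopf theorem, there are no zeros of negative index. This proves Assertion \ref{as:glue}.

\section{Proof of Theorems \ref{th:main}, \ref{th:ex} and \ref{th:ntv}}\label{sec:end}

Theorem \ref{th:ntv} follows by applying Assertion \ref{as:glue}, with $Z=\Gamma_0$, to the function of Assertion \ref{as:thin}.

For the other two theorems we need to attach an equation to a function $u$ whose spherical Hessian is everywhere indefinite or zero. At a point $x$ where $\mu_1<0<\mu_2$, with eigenvectors $e_1,e_2$, let $(a_{ij})$ have eigenvalues $\mu_2/\mu$, $-\mu_1/\mu$, $1$ on $e_1,e_2,x$, where $\mu:=\max|\mu_i|$. Where $\cH u=0$, let it be the identity. These coefficients are bounded and positive definite, and $u$ solves \eqref{eq}. On the set where $u$ is strictly saddle, $\cK=\max|\mu_i|/\min|\mu_i|$ is continuous.

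\begin{proof}[Proof of Theorem \ref{th:ex}]
Let $\psi\ge\Lambda$ be a smooth non-increasing function on $(0,\infty)$, with $\Lambda\ge2$ as in Assertion \ref{as:model} for $s=2$. Define $G$ by $G=0$ on $(-\infty,0]$ and
\[
G''(b)=\exp\Big(-\int_b^1\frac{\psi(r)}r\,dr\Big),\qquad b>0.
\]
Then \eqref{prof} holds. On the interval $[b-b/\psi(b/2),\,b]$ we have $G''\ge e^{-2}G''(b)$, and so
\[
G''(b)/G'(b)\le e^2\,\psi(b/2)/b.
\]
Apply Assertion \ref{as:glue} to the function \eqref{model}, with $Z=\Omega_{3/2}$ and any configuration. We obtain a nonlinear solution $u$. Its ratio $\cK$ equals $1$ on the sets $T_jZ$, and is bounded away from them. Near them, by Assertion \ref{as:model}(1),
\begin{equation}\label{Kb}
\cK\circ T_j\le C\sum_{b_\pm>0}\frac{\psi(b_\pm/2)}{b_\pm}\qquad\text{outside }Z.
\end{equation}
Recall that $\sigma_\pm$ has no critical points on $E_\pm$.

For (ii), take $\psi$ to be a large constant. Then $G''(b)=b^\psi$, so $u\in C^k$, and \eqref{Kb} gives $|\{\cK>t\}|\le C/t$.

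For (i), note that $\int_0^1\Phi(1/b)\,db<\infty$. Choose $0<r_i\le2^{-i}$ with $\int_0^{2r_i}\Phi(1/b)\,db\le2^{-i}$. Let $\vartheta$ be a smooth non-increasing function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, and set
\[
\psi(b):=\Lambda+\sum_{i\ge1}\vartheta(b/r_i).
\]
As $b\to0$, we have $\psi(b)\to\infty$, while $\psi$ and each of its derivatives grow at most like a power of $1/b$. Hence $G\in C^\infty(\R)$, and $u$ is smooth. The function $\Phi$ is non-decreasing and subadditive, and $\Phi(ct)\le c\,\Phi(t)$ for $c\ge1$. Thus, by \eqref{Kb},
\[
\int_{\Sp}\Phi(\cK)\le C+C\int_0^1\psi(b/2)\,\Phi(1/b)\,db<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Clearly (a) implies (b). If $\cO$ misses a configuration, Theorem \ref{th:ntv} gives a smooth nonlinear solution with $\cK$ continuous on $\cO$. If the integral in (c) converges, Theorem \ref{th:ex}(i) applies. So (b) implies (c).

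Assume (c). By Theorem \ref{th:lin}, it suffices to prove \eqref{trunc} for every non-empty open set $E$ on which $\Phi(\cK)$ is integrable. By concavity,
\[
\Phi(t)=c_0t+\int_{(0,\infty)}\min\{t,T\}\,d\nu(T)
\]
for some $c_0\ge0$ and some positive measure $\nu$. If $c_0>0$, then $\cK\in L^1(E)$ and \eqref{trunc} is clear. Suppose that $c_0=0$ and that \eqref{trunc} fails. The integral $\int_1^\infty\min\{t,T\}\,t^{-2}dt$ equals $T$ for $T\le1$, and $1+\log T$ for $T\ge1$. Since $\cK\ge1$, there is then $c>0$ such that
\[
\int_E\min\{\cK,T\}\ge c\int_1^\infty\frac{\min\{t,T\}}{t^2}\,dt\qquad\text{for all }T>0.
\]
Integrating against $\nu$ gives $\int_E\Phi(\cK)=\infty$, a contradiction.
\end{proof}

\begin{remark}\label{rem:p}
The class $W^{2,2}$ is optimal even for bounded $\cK$, by an example of the type in \cite{GS}. Let $\phi$ be the distance on $\Sp$ to a pole, let $0<\alpha<1$, and let $v(\phi)$ be a solution to
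\[
(v''+v)+\alpha\,(v'\cot\phi+v)=0
\]
on $(0,\pi)$ that is not a multiple of $\cos\phi$. The two brackets are the eigenvalues of $\cH v$. So $v$ is a nonlinear solution, off the poles, to an equation \eqref{eq} with $\cK=1/\alpha$. The indicial exponents at the poles are $0$ and $1-\alpha$. Hence its homogeneous extension lies in $W^{2,p}_\loc(\R^3)$ for all $p<2/(1+\alpha)$.
\end{remark}

We close with the geometric form of Theorem \ref{th:ntv}. For $v$ as in that theorem and small $\ep>0$, the function $1/c+\ep v$ is the support function of an ovaloid with principal radii $1/c+\ep\mu_i$. This gives:

\begin{theorem}
For every configuration $\Gamma$ and every $c>0$, there is a $C^\infty$ ovaloid in $\R^3$ whose principal curvatures satisfy $\kappa_1=\kappa_2=c$ at the points with normal in $\Gamma$, and $(\kappa_1-c)(\kappa_2-c)<0$ at all other points. In particular, no open subset of it is spherical.
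\end{theorem}

\begin{thebibliography}{99}

\bibitem{A} A.D. Alexandrov, Sur les th\'eor\`emes d'unicit\'e pour les surfaces ferm\'ees, \emph{C. R. (Doklady) Acad. Sci. URSS} {\bf 22} (1939), 99--102.

\bibitem{B} L. Bers, Local behavior of solutions of general linear elliptic equations, \emph{Comm. Pure Appl. Math.} {\bf 8} (1955), 473--496.

\bibitem{GM} J.A. G\'alvez, P. Mira, Linearity of homogeneous solutions to degenerate elliptic equations in dimension three, \emph{J. Eur. Math. Soc.} {\bf 28} (2026), 2449--2472; arXiv:2111.09232.

\bibitem{GS} D. Gilbarg, J. Serrin, On isolated singularities of solutions of second order elliptic differential equations, \emph{J. Analyse Math.} {\bf 4} (1955/56), 309--340.

\bibitem{GT} D. Gilbarg, N.S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{GWZ} P. Guan, Z. Wang, X. Zhang, A proof of Alexandrov's uniqueness theorem for convex surfaces in $\R^3$, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 33} (2016), 329--336.

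\bibitem{HNY} Q. Han, N. Nadirashvili, Y. Yuan, Linearity of homogeneous order-one solutions to elliptic equations in dimension three, \emph{Comm. Pure Appl. Math.} {\bf 56} (2003), 425--432.

\bibitem{HW} P. Hartman, A. Wintner, On the local behavior of solutions of non-parabolic partial differential equations, \emph{Amer. J. Math.} {\bf 75} (1953), 449--476.

\bibitem{IS} T. Iwaniec, V. \v{S}ver\'ak, On mappings with integrable dilatation, \emph{Proc. Amer. Math. Soc.} {\bf 118} (1993), 181--188.

\bibitem{MV} J.J. Manfredi, E. Villamor, An extension of Reshetnyak's theorem, \emph{Indiana Univ. Math. J.} {\bf 47} (1998), 1131--1145.

\bibitem{MM} Y. Martinez-Maure, Contre-exemple \`a une caract\'erisation conjectur\'ee de la sph\`ere, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 332} (2001), 41--44.

\bibitem{NTV} N. Nadirashvili, V. Tkachev, S. Vl\u{a}du\c{t}, \emph{Nonlinear elliptic equations and nonassociative algebras}, Math. Surveys Monogr. 200, Amer. Math. Soc., 2014.

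\bibitem{Pa1} G. Panina, New counterexamples to A.D. Alexandrov's hypothesis, \emph{Adv. Geom.} {\bf 5} (2005), 301--317.

\bibitem{Pa2} G. Panina, Planar pseudo-triangulations, spherical pseudo-tilings and hyperbolic virtual polytopes, arXiv:math/0607171.

\bibitem{Po} A.V. Pogorelov, Solution of a problem of A.D. Aleksandrov, \emph{Dokl. Akad. Nauk} {\bf 360} (1998), 317--319.

\bibitem{S} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge Univ. Press, 2014.

\end{thebibliography}

\end{document}
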